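\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}_{N\geqslant3}}

\title{Fixation in density-dependent diploid populations\\ and extinction vortex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a diploid population with Mendelian reproduction and logistic competition, in which the
genotype slightly affects the natural death rate. Coron proved that the fixation probability of an
allele is analytic near neutrality, and expressed its two partial derivatives through the unique
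bounded solutions of two recurrences in the population size. We give a short proof of this theorem,
which treats all demographic parameters at once. The neutral jump chain is a contraction for a
weighted norm, so the fixation probability is the sum of a geometric series. The same chain preserves
two spaces of functions, of dimension at most two for each population size, and this forces the form
of the derivatives. The recurrences are then read off and never have to be solved. The contraction
argument also yields the extinction vortex.
\end{abstract}

\section{Introduction}

Our aim is to explain by elementary means how weak selection changes the fixation probability of an
allele in a diploid population of randomly varying size. This probability governs the accumulation of
deleterious mutations in small populations (see \citet{CMPR} for the biological background).

The population is the three-type birth-and-death process of \citet{Coron}, recalled in
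Section~\ref{s:model}. The main theorem of that paper (Theorem~3.4 there, completed by
Propositions~3.6 and~3.7) states that the fixation probability is analytic in the two selection
parameters, and gives its gradient at neutrality. It is the diploid counterpart of a result of
\citet{CL}. The original proof, which is the only one we know, inserts a candidate formula in a
Dirichlet problem, and must then construct a bounded solution of a second-order matrix recurrence. This
is done by a reduction to first order and by estimates on products of matrices, when the fecundity is
small. Analytic continuation removes this restriction, the construction is repeated for the second
derivative, and analyticity in the selection parameters requires a further complex extension of sums
over paths.

We argue in the opposite direction. In Section~\ref{s:fix}, one drift inequality gives analyticity and
represents each derivative as a series $\sum_jP^jf$, where $P$ is the neutral jump kernel and $f$ is
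explicit. In Section~\ref{s:proofs} we observe that every term of this series already has the announced
form. So the sum has this form too, and its coefficients are the required bounded solutions. In
Section~\ref{s:vortex}, which is not needed for the main theorem, we deduce from the same inequality
that deleterious mutations fix faster as the death rate grows. No result of the papers cited is used in
the proofs.

The statements, the formulas and the recurrences are due to \citet{Coron}, and the characterization of
the derivatives by a Dirichlet problem with sublinear growth comes from \citet{CL}. The tools are also
known. In populations of fixed size, writing the first-order effect of selection as a sum along the
neutral chain is the method of \citet{Rousset}, \citet{LL} and \citet{MA}, and the stability of
low-degree polynomials under neutral reproduction goes back at least to \citet{Cannings}. Drift
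inequalities and weighted norms are standard for Markov chains \citep{MT} and for their analytic
perturbations \citep{AAN}. What we add is the remark that, taken together, these tools make the
analysis of the recurrences unnecessary.

\section{Presentation of the model}\label{s:model}

A state $Z=(k,m,n)\in\mathbb N^3$ lists the numbers of individuals with genotypes $AA$, $Aa$ and $aa$.
The size $N=k+m+n$ is always at least $2$. We regard $N$ and
\[
s=k-n,\qquad Y=2k+m=N+s,\qquad h=Y(2N-Y)=N^2-s^2
\]
as functions of $Z$. Thus $Y$ counts the copies of $A$, and $p=(N-s)/(2N)$ is the frequency of $a$.

Fix $b>0$, $c>0$ and $d\geqslant0$, and put
\[
\mu_2=0,\qquad \mu_N=d+c(N-1)\quad(N\geqslant3),\qquad \lambda_N=\frac1{b+\mu_N}.
\]
Births occur at total rate $bN$. Two distinct parents are drawn uniformly, and each transmits one of its
two genes, chosen uniformly and independently. When $N\geqslant3$, an individual dies at rate $\mu_N$,
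$\mu_N+\delta$ or $\mu_N+\delta'$ according as it is $AA$, $Aa$ or $aa$, where
$\delta,\delta'>-\mu_3$. Nobody dies when $N=2$. The process does not explode, because the birth rate is
linear.

Let $P_+f(Z)$ be the mean value of a function $f$ after one birth. For $N\geqslant3$, let $P_-f(Z)$ be
its mean value after the removal of a uniformly chosen individual, and let
\[
Kf(Z)=\frac mN\big(f(k,m-1,n)-f(Z)\big),\qquad K'f(Z)=\frac nN\big(f(k,m,n-1)-f(Z)\big).
\]
We set $P_-f=Kf=K'f=0$ when $N=2$. The generator of the process is $L+N(\delta K+\delta'K')$, where
\begin{equation}\label{e:L}
L=N\big[b(P_+-I)+\mu_N(P_--I)\big]=\frac N{\lambda_N}(P-I),\qquad P=\lambda_N(bP_++\mu_NP_-).
\end{equation}
Here $P$ is the kernel of the neutral jump chain.

\medskip\noindent\textbf{Notation:} $\lambda$ is the operator of multiplication by $\lambda_N$. A
function or a sequence is \emph{subpolynomial} if its modulus is bounded by a polynomial in $N$. The
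$N$-th \emph{level} is the finite set of states of size $N$.

\section{Fixation probabilities}\label{s:fix}

\subsection{Absorbing states}

The process cannot leave $\Gamma_A=\{(k,0,0):k\geqslant2\}$ or $\Gamma_a=\{(0,0,n):n\geqslant2\}$. We
put $\Gamma=\Gamma_A\cup\Gamma_a$, and note that $m=h=0$ on $\Gamma$. The fixation probability
$u(Z)=u(Z,\delta,\delta')$ is the probability of reaching $\Gamma_a$ from $Z$. All our estimates come
from the following lemma.

\begin{lem}\label{l:drift}
Let $Q=r_NP_++(1-r_N)P_-$, where $r_2=1$, $0\leqslant r_N<1$ for $N\geqslant3$, and $r_N\to0$. There
exist a function $W$ and constants $C>0$ and $\rho\in(0,1)$ such that
\[
2^N\leqslant W\leqslant(1+C)2^N\quad\text{everywhere},\qquad QW\leqslant\rho W\quad\text{outside }\Gamma.
\]
\end{lem}

\begin{proof}
The chain with kernel $Q$ can reach $\Gamma$ from any state. Indeed, deaths lead to a population of two.
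If it is not in $\Gamma$, one of its members carries $A$, and a birth followed by a death can replace
the other member by a carrier of $A$. Two more such replacements, by $AA$ offspring, lead to $(2,0,0)$.

Let $T$ be the hitting time of $\Gamma$ and $\varphi(Z)=\E_Z(2^{-T})$, with $2^{-\infty}=0$. Then
$0<\varphi\leqslant1$, and $Q\varphi=2\varphi$ outside $\Gamma$ by the Markov property. For
$W=2^N+C(1-\varphi)$ we get, outside $\Gamma$,
\[
W-QW=\frac{1-3r_N}{2}\,2^N+C\varphi .
\]
The first term is at least $2^N/4$ except at finitely many states. So for $C$ large enough,
$W-QW\geqslant2^N/4\geqslant W/(4+4C)$ at every state outside $\Gamma$.
\end{proof}

We apply the lemma to $Q=P$. Let $\Hs$ be the Banach space of functions that vanish on $\Gamma$ and
satisfy $\|f\|:=\sup|f|/W<\infty$. It contains every subpolynomial function that vanishes on $\Gamma$.
Since no jump leaves $\Gamma$, and a jump multiplies $W$ by at most $2(1+C)$, the operators $P_\pm$, $K$,
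$K'$ are bounded on $\Hs$. So is $\lambda$.

\begin{cor}\label{c:green}
The operator $I-P$ has the bounded inverse $G=\sum_{j\geqslant0}P^j$ on $\Hs$. If $f\in\Hs$ is a
bounded function, then $Gf=O(N)$.
\end{cor}

\begin{proof}
Lemma~\ref{l:drift} gives $\|P\|\leqslant\rho<1$. If $|f|\leqslant1$, then
$|P^jf|\leqslant\min(1,\rho^jW)$, and the sum of these bounds over $j$ is $O(\log W)=O(N)$.
\end{proof}

\subsection{Neutral case}

A step of $P_+$ or $P_-$ adds ($\epsilon=1$) or removes ($\epsilon=-1$) one individual. Let $\xi=1$, $0$
or $-1$ according as this individual is $AA$, $Aa$ or $aa$. In both cases, a gene taken at random in it
is a copy of a uniformly chosen gene of the population. Hence
\begin{equation}\label{e:xi}
\E(\xi)=\frac sN,\qquad\text{and so}\qquad\E\Big(\frac{s+\epsilon\xi}{N+\epsilon}\Big)=\frac sN .
\end{equation}
This shows that $Pp=p$. When $\delta=\delta'=0$, the function $u-p\in\Hs$ is therefore fixed by $P$, and
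$u=p$ by Corollary~\ref{c:green}.

\subsection{Deviation from the neutral case}

\subsubsection{A Dirichlet problem}

Conditioning on the first jump gives $Lu+N(\delta K+\delta'K')u=0$. The function $g=u-p$ is bounded and
vanishes on $\Gamma$, so it lies in $\Hs$. By \eqref{e:L} and $Pp=p$, it satisfies
\begin{equation}\label{e:g}
(I-P)g=\lambda(\delta K+\delta'K')g-\lambda(\delta\sigma+\delta'\sigma'),
\end{equation}
where
\begin{equation}\label{e:sigma}
\sigma=-Kp=\frac{sm}{2N^2(N-1)}\,\ind,\qquad \sigma'=-K'p=\frac{nY}{2N^2(N-1)}\,\ind .
\end{equation}
These two functions are bounded and vanish on $\Gamma$. We can now state the main theorem.

\begin{thm}[\citealp{Coron}]\label{t:main}
Let $b,c>0$ and $d\geqslant0$. There is a neighborhood of $(0,0)$ on which
$(\delta,\delta')\mapsto u(Z,\delta,\delta')$ is analytic for every state $Z=(k,m,n)$, and
\[
u(Z,\delta,\delta')=p(Z)-\delta v(Z)-\delta'v'(Z)+O(\delta^2+\delta'^2),
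\]
with
\begin{align}
v(Z)&=(k-n)\left[\frac mNx_N+\frac{N^2-(k-n)^2}{N^2}y_N\right],\label{e:v}\\
v'(Z)&=\frac{nY}Nx_N+mx'_N+Y(2N-Y)\left(\frac{y'_N}N-\frac Y{2N^2}y_N\right).\label{e:v'}
\end{align}
The vectors $z_N=(x_N,y_N)^\top$ and $z'_N=(x'_N,y'_N)^\top$ form the unique bounded solutions of the
recurrences in Propositions~\ref{p:v} and~\ref{p:v'}.
\end{thm}

\begin{proof}[Proof of analyticity and of the expansion]
Define
\begin{equation}\label{e:vG}
v=G\lambda\sigma,\qquad v'=G\lambda\sigma'.
\end{equation}
Applying $G$ to \eqref{e:g} gives $g=(\delta G\lambda K+\delta'G\lambda K')g-(\delta v+\delta'v')$. As
soon as $|\delta|\,\|G\lambda K\|+|\delta'|\,\|G\lambda K'\|<1$, it follows that
\[
u=p-\sum_{j\geqslant0}(\delta G\lambda K+\delta'G\lambda K')^j(\delta v+\delta'v').
\]
Once the products are expanded, the sum is a power series in $(\delta,\delta')$ that converges absolutely
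in $\Hs$, hence at each state. Its linear part is $\delta v+\delta'v'$.
\end{proof}

It remains to compute the functions \eqref{e:vG}. By Corollary~\ref{c:green} they are $O(N)$, and they
are the only solutions in $\Hs$ of\footnote{In the arXiv version of \citet{Coron}, these equations are
displayed without the factor $\ind$, and the second one with the opposite sign. The recurrences given
there do correspond to \eqref{e:dir}. The vector called $\tilde f_3$ there is $f_3$.}
\begin{equation}\label{e:dir}
Lv=-N\sigma,\qquad Lv'=-N\sigma'.
\end{equation}

\subsubsection{The dependence of $u$ on $\delta$}

For $N\geqslant2$, let
\begin{gather*}
B_N=\frac b{2(N^2-1)}\begin{pmatrix}1&\frac{2N^2+4N-3}{N+1}\\[2pt]2N^2-3&\frac{-3}{N+1}\end{pmatrix},
\qquad C_N=(b+\mu_N)\begin{pmatrix}0&\frac1N\\1&0\end{pmatrix},\\
D_N=-\frac{\mu_N}{N-1}\begin{pmatrix}0&\frac{N-3}{N-1}\\[2pt]N-2&\frac3{N-1}\end{pmatrix},\qquad
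f_N=\begin{pmatrix}0\\\frac{-1}{2N(N-1)}\end{pmatrix},\qquad
\tilde C_3=C_3-\mu_3\begin{pmatrix}0&0\\\frac23&1\end{pmatrix}.
\end{gather*}

\begin{prop}\label{p:v}
The system
\begin{equation}\label{e:rec}
B_Nz_{N+1}=C_Nz_N+D_Nz_{N-1}+f_N\quad(N\geqslant4),\qquad B_3z_4=\tilde C_3z_3+f_3
\end{equation}
has exactly one subpolynomial solution $(z_N)_{N\geqslant3}$. This solution is bounded, and \eqref{e:v}
holds when $z_2$ is any vector such that
\begin{equation}\label{e:z2}
x_2+\tfrac32y_2=\tfrac43x_3+2y_3 .
\end{equation}
\end{prop}

\subsubsection{The dependence of $u$ on $\delta'$}

Fix $(z_N)_{N\geqslant2}$ as in Proposition~\ref{p:v}. For $N\geqslant2$, let
\begin{gather*}
B'_N=\frac b{N-1}\begin{pmatrix}2N^2-2N-1&\frac{-1}{N+1}\\[2pt]\frac12&\frac{N^2+N-3/2}{N+1}\end{pmatrix},
\qquad C'_N=(b+\mu_N)\begin{pmatrix}2N&0\\0&1\end{pmatrix},\\
D'_N=-\mu_N\begin{pmatrix}2N-2&\frac2{N-1}\\[2pt]0&\frac{N-2}{N-1}\end{pmatrix},\qquad
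\tilde B'_2=\begin{pmatrix}1&3\\3&\frac{13}3\end{pmatrix},\qquad
\tilde C'_2=\begin{pmatrix}0&2\\2&3\end{pmatrix}.
\end{gather*}
Let also $\tilde f'_2=\big(x_2-y_2-x_3+\frac32y_3,\ \frac{19}6y_3-\frac94y_2\big)^\top$ and, for
$N\geqslant3$,
\begin{align*}
f'_N={}&\frac{b\,y_{N+1}}{2(N-1)(N+1)^2}\begin{pmatrix}2N-1\\2N^3+3N^2-4N-\frac32\end{pmatrix}
-\frac{(b+\mu_N)y_N}{2N}\begin{pmatrix}0\\2N-1\end{pmatrix}\\
&+\frac{\mu_N\,y_{N-1}}{2(N-1)^2}\begin{pmatrix}-4N-2\\2N^2-7N+8\end{pmatrix}.
\end{align*}

\begin{prop}\label{p:v'}
The system
\begin{equation}\label{e:rec'}
B'_Nz'_{N+1}=C'_Nz'_N+D'_Nz'_{N-1}+f'_N\quad(N\geqslant3),\qquad
\tilde B'_2z'_3=\tilde C'_2z'_2+\tilde f'_2
\end{equation}
has exactly one subpolynomial solution $(z'_N)_{N\geqslant2}$. This solution is bounded, and
\eqref{e:v'} holds.
\end{prop}

\section{Proofs of Propositions \ref{p:v} and \ref{p:v'}}\label{s:proofs}

\subsection{Two invariant spaces}

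For arbitrary sequences $z_N=(x_N,y_N)^\top$ and $\zeta_N=(\alpha_N,\beta_N)^\top$, $N\geqslant2$, define
the functions
\[
\Phi z=\frac{sm}Nx_N+\frac{sh}{N^2}y_N,\qquad \Psi\zeta=m\,\alpha_N+\frac hN\beta_N .
\]
They vanish on $\Gamma$, and \eqref{e:v} reads $v=\Phi z$. The next lemma shows that $P$ preserves each
of these two forms.

\begin{lem}\label{l:table}
The following identities hold, for $N\geqslant2$ on the left and $N\geqslant3$ on the right:
\begin{align*}
NP_+m&=\frac{(2N^2-2N-1)m+h}{2(N-1)},&NP_-m&=(N-1)m,\\
NP_+h&=\frac{-m+(2N^2+2N-3)h}{2(N-1)},&NP_-h&=m+(N-2)h,\\
NP_+(sm)&=\frac{(2N^2-3)sm+sh}{2(N-1)},&NP_-(sm)&=(N-2)sm,\\
NP_+(sh)&=\frac{-3sm+(2N^2+4N-3)sh}{2(N-1)},&NP_-(sh)&=3sm+(N-3)sh .
\end{align*}
\end{lem}

\begin{proof}
Keep the notation of \eqref{e:xi}. Let $\eta=1-\xi^2$ indicate that the individual added or removed is
$Aa$, and let $\theta=\E(\eta)$. The step changes $s$, $m$ and $h$ into
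\[
s+\epsilon\xi,\qquad m+\epsilon\eta,\qquad h+2\epsilon(N-s\xi)+\eta .
\]
We have $\xi\eta=0$, $\E(\xi)=s/N$, $\E(N-s\xi)=h/N$ and $\E(N\xi-s\xi^2)=s\theta$. Therefore
\begin{align*}
P_\epsilon m&=m+\epsilon\theta,&P_\epsilon(sm)&=s\big[(1+\epsilon/N)m+\epsilon\theta\big],\\
P_\epsilon h&=(1+2\epsilon/N)h+\theta,&P_\epsilon(sh)&=s\big[(1+3\epsilon/N)h+3\theta\big].
\end{align*}
For a death, $\theta=m/N$. For a birth, the newborn receives one of the $2N(N-1)$ unordered pairs of
genes lying in distinct individuals, uniformly. Exactly $h-m$ of these pairs consist of an $A$ and an
$a$, so $\theta=(h-m)/(2N(N-1))$. Substituting these two values gives the result.
\end{proof}

\begin{lem}\label{l:form}
There are bounded sequences $z$ and $\zeta$ such that $v=\Phi z$ and $v'+v/2=\Psi\zeta$.
\end{lem}

\begin{proof}
A function has the form $\Phi z$ if and only if its restriction to each level is a linear combination of
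$sm$ and $sh$. Such functions form a vector space, which is closed under pointwise limits because
subspaces of finite dimension are closed. This space is stable under $\lambda$, and under $P$ by
Lemma~\ref{l:table}. It contains $\sigma$, and hence it contains $v=\sum_jP^j\lambda\sigma$.

The same argument applies to the functions $\Psi\zeta$. Since $2n=N-s-m$, we have
\begin{equation}\label{e:nY}
2nY=h-Nm-sm,\qquad\text{so that}\qquad\sigma'+\frac\sigma2=\frac{h-Nm}{4N^2(N-1)}\,\ind .
\end{equation}
Thus $v'+v/2=G\lambda(\sigma'+\sigma/2)$ has the form $\Psi\zeta$.

Finally, recall that $v$ and $v'$ are $O(N)$. Let $N\geqslant3$ and $j=\lfloor N/3\rfloor$. At the state
$(N-j,0,j)$ we have $m=0$, $s\geqslant N/3$ and $h\geqslant N^2/2$, so $y_N$ and $\beta_N$ are bounded.
At $(N-j,j,0)$ we have $s,m\geqslant N/5$, so $x_N$ and $\alpha_N$ are bounded as well.
\end{proof}

The last two states also show that $sm$ and $sh$ are linearly independent on each level $N\geqslant3$,
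and that so are $m$ and $h$. On level $2$, the functions $m$ and $h$ are still independent (consider
$(1,0,1)$ and $(0,2,0)$), whereas $sh=3sm\not\equiv0$.

\subsection{Proof of Proposition \ref{p:v}}

For any sequence $z$, put $R_N(z)=B_Nz_{N+1}-C_Nz_N-D_Nz_{N-1}$; the last term is absent for $N=2$, as
$\mu_2=0$. Inserting the last two lines of Lemma~\ref{l:table} in \eqref{e:L} gives
\[
L\Phi z=(sh,\ sm)\,R_N(z).
\]
Consequently $L\Phi z=-N\sigma$ if and only if
\begin{equation}\label{e:R}
R_N(z)=f_N\quad(N\geqslant3)\qquad\text{and}\qquad(3,\ 1)\,R_2(z)=0 .
\end{equation}
The second condition is \eqref{e:z2}. It implies $D_3z_2=-\mu_3(0,\frac23x_3+y_3)^\top$, which turns the
first condition into \eqref{e:rec}.

By \eqref{e:dir}, the bounded sequence $z$ of Lemma~\ref{l:form} thus solves \eqref{e:rec}. Conversely,
take a subpolynomial solution $z$ of \eqref{e:rec} and complete it by any $z_2$ satisfying
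\eqref{e:z2}. Then $\Phi z\in\Hs$ solves the first equation of \eqref{e:dir}, so $\Phi z=v$. By linear
independence, this determines $z_N$ for all $N\geqslant3$.\qed

\subsection{Proof of Proposition \ref{p:v'}}

Put $R'_N(\zeta)=B'_N\zeta_{N+1}-C'_N\zeta_N-D'_N\zeta_{N-1}$. The first two lines of
Lemma~\ref{l:table} give
\[
L\Psi\zeta=(m/2,\ h)\,R'_N(\zeta).
\]
By \eqref{e:nY}, the equation $L\Psi\zeta=-N(\sigma'+\sigma/2)$ is therefore equivalent to
\begin{equation}\label{e:R'}
R'_N(\zeta)=q_N:=\frac1{4N(N-1)}\begin{pmatrix}2N\\-1\end{pmatrix}\quad(N\geqslant3)
\qquad\text{and}\qquad R'_2(\zeta)=0 .
\end{equation}
The bounded sequence $\zeta$ of Lemma~\ref{l:form} solves this system. Any subpolynomial solution
satisfies $\Psi\zeta=v'+v/2$, by uniqueness in \eqref{e:dir}, and so it is that sequence.

This already determines $v'=\Psi\zeta-v/2$, by a recurrence that does not involve $z$. To recover
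Coron's coordinates, set
\[
z'=\zeta+\hat z,\qquad \hat z_N=\tfrac12(x_N,\ y_N-x_N)^\top .
\]
The sequence $\hat z$ is bounded. By \eqref{e:nY} and $Y=N+s$,
\[
v'=\Psi z'-\Psi\hat z-\tfrac12\Phi z=\Psi z'+\frac{h-Nm-sm}{2N}x_N-\frac{h(N+s)}{2N^2}y_N
\]
is formula \eqref{e:v'}. The same translation turns \eqref{e:R'} into \eqref{e:rec'}; the substitution
is written out in Appendix~\ref{a:shift}.\qed

\medskip
This completes the proof of Theorem~\ref{t:main}.

\section{Mutational scale: the extinction vortex}\label{s:vortex}

The stationary law of the size of a neutral population is
$l(N)\propto\frac1N\prod_{j=3}^N(b/\mu_j)$, $N\geqslant2$. Define
\[
\tau=\sum_{N\geqslant2}N\,l(N)\,u\big((N-1,1,0),\delta,\delta'\big).
\]
In the rare mutation limit of \citet[Theorem~5.1]{Coron}, which we recall only as motivation, mutations
fix at a rate proportional to $\tau$, and each fixation adds $\delta'$ to $d$. The vortex is the fact
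that $\tau$ increases with $d$. It is obtained in \citet[Theorem~5.2]{Coron} for small $b$ and small
$0<\delta<\delta'$, from the first-order expansion of $\tau$. The following version concerns $\tau$
itself and is uniform in $d$.

\begin{thm}\label{t:vortex}
There is an absolute constant $\gamma_0>0$ such that, if $0\leqslant\delta\leqslant\delta'$, $\delta'>0$
and $b+\delta'\leqslant\gamma_0c$, then $\partial\tau/\partial d>0$ for all $d\geqslant0$. In particular
the mean time $1/\tau$ between fixations decreases with $d$.
\end{thm}

\begin{proof}
Write $\gamma=(b+\delta')/c$ and $\partial=\partial/\partial d$. Let $Q$ be the kernel of
Lemma~\ref{l:drift} with $r_N=0$ for $N\geqslant3$, and norm $\Hs$ with the weight $W$ attached to $Q$.
Then $\|Q\|<1$. As $Q$ depends on no parameter, all the constants implied below are absolute.

Let $\Lambda$ be the multiplication by $\lambda_N\ind$. We have $\|\Lambda\|\leqslant1/\mu_3\leqslant1/c$,
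$\partial\Lambda=-\Lambda^2$ in operator norm, and $P=Q+b\Lambda(P_+-P_-)$. So \eqref{e:g} reads
\[
(I-Q-\Lambda M)g=-\Lambda S,\qquad M=b(P_+-P_-)+\delta K+\delta'K',\qquad S=\delta\sigma+\delta'\sigma',
\]
where $M$ and $S$ do not depend on $d$, $\|M\|=O(\gamma c)$ and $\|S\|=O(\delta')$. For small $\gamma$,
the operator $I-Q-\Lambda M$ has an inverse, equal to $(I-Q)^{-1}+O(\gamma)$. Hence
$\|g\|=O(\delta'/\mu_3)$ and, in $\Hs$,
\begin{equation}\label{e:dg}
\partial g=(I-Q-\Lambda M)^{-1}\Lambda^2(S-Mg)=\sum_{j\geqslant0}Q^j\Lambda^2S+O(\gamma\delta'/\mu_3^2).
\end{equation}
By \eqref{e:sigma},
\[
S=\frac{\delta km+(\delta'-\delta)mn+2\delta'kn}{2N^2(N-1)}\,\ind\geqslant0 .
\]
Under $Q$, the path $(1,1,0)\to(1,2,0)\to(0,2,0)\to(0,2,1)$ has probability $1/24$, and
$S(1,2,0)+S(0,2,1)=\delta'/18$. So the series in \eqref{e:dg} is at least $\lambda_3^2\delta'/432$ at
$(1,1,0)$.

Next, $l(N)\leqslant\gamma^{N-2}$ and $\partial l(N)=l(N)\big(\sum_il(i)t_i-t_N\big)$, where
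$t_N=\sum_{j=3}^N1/\mu_j\leqslant(N-2)/\mu_3$. For $\gamma\leqslant1/4$ this gives
\[
l(2)\geqslant\frac12,\qquad\sum_{N\geqslant3}N2^Nl(N)=O(\gamma),\qquad
\sum_{N\geqslant2}N2^N|\partial l(N)|=O(\gamma/\mu_3).
\]
Since $Np(N-1,1,0)=1/2$, we have $\tau=\frac12+\sum_NNl(N)g(N-1,1,0)$. The bounds above dominate this
series and its derivative uniformly in $d$, so we may differentiate term by term:
\[
\partial\tau=2l(2)\,\partial g(1,1,0)+O(\gamma\delta'/\mu_3^2)
\geqslant\frac{\lambda_3^2\delta'}{432}-O(\gamma\delta'/\mu_3^2).
\]
As $\lambda_3\geqslant1/(2\mu_3)$, the right-hand side is positive when $\gamma$ is small enough.
\end{proof}

\appendix
\section{Equivalence of \eqref{e:R'} and \eqref{e:rec'}}\label{a:shift}

\textbf{Sizes $N\geqslant3$.} Write $\tilde b=b/(2(N^2-1))$, $\tilde\mu=\mu_N/(N-1)$ and $\nu=b+\mu_N$.
The components $U_1,U_2$ of $R_N(z)$ and $V_1,V_2$ of $R'_N(\hat z)$ are
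\begin{align*}
U_1&=\tilde b\Big[x_{N+1}+\tfrac{2N^2+4N-3}{N+1}y_{N+1}\Big]-\tfrac\nu Ny_N
+\tilde\mu\tfrac{N-3}{N-1}y_{N-1},\\
U_2&=\tilde b\Big[(2N^2-3)x_{N+1}-\tfrac3{N+1}y_{N+1}\Big]-\nu x_N
+\tilde\mu\Big[(N-2)x_{N-1}+\tfrac3{N-1}y_{N-1}\Big],\\
V_1&=\tilde b\Big[N(2N^2-3)x_{N+1}-y_{N+1}\Big]-N\nu x_N+\tilde\mu\Big[N(N-2)x_{N-1}+y_{N-1}\Big],\\
V_2&=\tilde b\Big[-\tfrac{2N^2+N-4}2x_{N+1}+\big(N^2+N-\tfrac32\big)y_{N+1}\Big]+\tfrac\nu2(x_N-y_N)
+\tilde\mu\tfrac{N-2}2(y_{N-1}-x_{N-1}).
\end{align*}
All the terms in $x$ cancel in $V_1-NU_2$ and in $V_2+\frac{N-1}2U_1+\frac12U_2$. The terms in $y$ that
remain are the two components of $f'_N$; for the second one, use
\begin{gather*}
(N+1)\big(N^2+N-\tfrac32\big)+\tfrac{N-1}2(2N^2+4N-3)-\tfrac32=2N^3+3N^2-4N-\tfrac32,\\
(N-1)(N-2)+(N-1)(N-3)+3=2N^2-7N+8 .
\end{gather*}
By \eqref{e:R}, $U_1=0$ and $U_2=-1/(2N(N-1))$. Hence $R'_N(\hat z)=f'_N-q_N$, and $R'_N(\zeta)=q_N$ is
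equivalent to $R'_N(z')=f'_N$.

\medskip\noindent\textbf{Size $N=2$.} Multiplying $R'_2(\zeta)=0$ on the left by the invertible matrix
$\frac1b\left(\begin{smallmatrix}0&2\\1/2&3\end{smallmatrix}\right)$ gives
$\tilde B'_2\zeta_3=\tilde C'_2\zeta_2$. This is the second equation of \eqref{e:rec'}, because
\[
\tilde B'_2\hat z_3-\tilde C'_2\hat z_2=
\begin{pmatrix}x_2-y_2-x_3+\frac32y_3\\[2pt]\frac12x_2-\frac32y_2-\frac23x_3+\frac{13}6y_3\end{pmatrix}
=\tilde f'_2,
\]
where the last equality follows from \eqref{e:z2}.

\begin{thebibliography}{9}

\bibitem[Altman et~al.(2004)]{AAN}
E.~Altman, K.~Avrachenkov and R.~N\'u\~nez-Queija.
Perturbation analysis for denumerable Markov chains with application to queueing models.
\emph{Adv. Appl. Probab.} 36, 839--853, 2004.

\bibitem[Cannings(1974)]{Cannings}
C.~Cannings.
The latent roots of certain Markov chains arising in genetics: a new approach, I. Haploid models.
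\emph{Adv. Appl. Probab.} 6, 260--290, 1974.

\bibitem[Champagnat and Lambert(2007)]{CL}
N.~Champagnat and A.~Lambert.
Evolution of discrete populations and the canonical diffusion of adaptive dynamics.
\emph{Ann. Appl. Probab.} 17, 102--155, 2007.

\bibitem[Coron(2012)]{Coron}
C.~Coron.
Stochastic modeling of density-dependent diploid populations and extinction vortex.
arXiv:1207.4920, 2012. Journal version: \emph{Adv. Appl. Probab.} 46, 446--477, 2014.
Statement numbers refer to the arXiv version.

\bibitem[Coron et~al.(2013)]{CMPR}
C.~Coron, S.~M\'el\'eard, E.~Porcher and A.~Robert.
Quantifying the mutational meltdown in diploid populations.
\emph{Am. Nat.} 181, 623--636, 2013.

\bibitem[Lessard and Ladret(2007)]{LL}
S.~Lessard and V.~Ladret.
The probability of fixation of a single mutant in an exchangeable selection model.
\emph{J. Math. Biol.} 54, 721--744, 2007.

\bibitem[McAvoy and Allen(2021)]{MA}
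A.~McAvoy and B.~Allen.
Fixation probabilities in evolutionary dynamics under weak selection.
\emph{J. Math. Biol.} 82, article 14, 2021. arXiv:1908.03827.

\bibitem[Meyn and Tweedie(1993)]{MT}
S.~P. Meyn and R.~L. Tweedie.
\emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem[Rousset(2003)]{Rousset}
F.~Rousset.
A minimal derivation of convergence stability measures.
\emph{J. Theor. Biol.} 221, 665--668, 2003.

\end{thebibliography}
\end{document}
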